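\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathbf D^{\boxplus}}

\begin{document}

\title[Free infinitely divisible approximation]
{Lower bounds for free infinitely divisible approximation
via Harnack's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Harnack's inequality we give a short proof of the theorem of
Chistyakov and G\"otze which bounds from below the error of approximating
$n$-fold free convolutions by free infinitely divisible laws. The proof needs
two moments instead of three and improves the constant $300$ in their theorem
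to~$2$.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's free convolution \cite{Vo} describes the law of a sum of free
random variables. Its limit theory runs parallel to the classical one, see
Bercovici and Pata \cite{BeP}. A classical problem, going back to Kolmogorov
and Prokhorov, asks how far an $n$-fold convolution is from the set of all
infinitely divisible laws. Its history and solution can be found in Arak and
Zaitsev \cite{ArZa}.

The free version of this problem was taken up by Chistyakov and G\"otze.
They showed in \cite{ChG13} that the distance always tends to zero. In
\cite{ChG} they showed that it is at least $e^{-c\sqrt n}$ when the underlying
measure has three moments and is not freely infinitely divisible. They derived
this from a stability theorem: exponential closeness of free convolution powers
forces the underlying characteristic functions to agree, in the limit, on an
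explicit interval. We give a short proof of a stronger form of that theorem.

Section~2 states the results and compares the proof with earlier work.
Section~3 recalls standard facts on free convolution. Section~4 proves the
stability theorem and the exponential lower bounds. Section~5 records a lower
bound of power type, which is a by-product of the argument.

\section{Results}

Let $\M$ be the set of Borel probability measures on $\R$, and let $\M_d$
consist of those with a finite absolute moment of order $d$. We write
$m_j(\mu)$ for the moments of $\mu$ and $\varphi(t;\mu)$ for its characteristic
function. For $\mu\in\M_2$ we always put
$$
\sigma:=\sqrt{m_2(\mu)-m_1^2(\mu)}.
$$
The $n$-fold free additive convolution of $\mu$ is written $\mu^{n\boxplus}$.
The class $\D$ of $\boxplus$-infinitely divisible laws consists of the measures
which are $n$-fold free convolutions for every $n\in\N$. Finally,
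$$
\Delta(\mu,\nu):=\sup_{x\in\R}|\mu((-\infty,x))-\nu((-\infty,x))|,\qquad
\Delta(\mu,\D):=\inf_{\nu\in\D}\Delta(\mu,\nu).
$$

The first three theorems were proved in \cite{ChG} for $\mu\in\M_3$, and with
$300\sigma$ in place of $2\sigma$. They are Theorems~2.4, 2.5 and 2.6 there
(we use the numbering of the arXiv version).

\begin{theorem}\label{th1}
If $\mu\in\M_2\setminus\D$, then there is a constant $c(\mu)>0$ such that
$$
\Delta(\mu^{n\boxplus},\D)\ge e^{-c(\mu)\sqrt n},\qquad n\in\N.
$$
\end{theorem}

The next theorem shows what an exponential rate says about $\mu$.

\begin{theorem}\label{th2}
Let $\mu\in\M_2$ and $0<\beta\le\infty$. If
$$
\liminf_{n\to\infty}\frac{\log\Delta(\mu^{n\boxplus},\D)}{\sqrt n}=-\beta,
$$
then there is $\rho\in\D$ with $\varphi(t;\rho)=\varphi(t;\mu)$ whenever
$2\sigma|t|\le\beta$.
\end{theorem}

It follows from the main theorem, in which the approximating measures are
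arbitrary.

\begin{theorem}\label{th3}
Let $\mu\in\M_2$, $\rho_1,\rho_2,\ldots\in\M$ and $0<\beta\le\infty$. If
\begin{equation}\label{2.1}
\liminf_{n\to\infty}
\frac{\log\Delta(\mu^{n\boxplus},\rho_n^{n\boxplus})}{\sqrt n}=-\beta,
\end{equation}
then a subsequence of $\{\rho_n\}$ converges weakly to a measure $\rho\in\M$
with $\varphi(t;\rho)=\varphi(t;\mu)$ whenever $2\sigma|t|\le\beta$.
\end{theorem}

A constant sequence $\{\rho_n\}$ gives Corollary~2.7 of \cite{ChG}.
Theorem~2.8 of \cite{ChG} is the following consequence of Theorem~\ref{th2}.

\begin{corollary}\label{cor}
If $\mu\notin\D$ has moments of all orders and is determined by them, then
$n^{-1/2}\log\Delta(\mu^{n\boxplus},\D)\to0$ as $n\to\infty$.
\end{corollary}

All these statements come from one inequality.

\begin{theorem}\label{th4}
For all $\mu\in\M_2$, $\rho\in\M$, $n\in\N$ and $t\in\R$,
\begin{equation}\label{2.2}
|\varphi(t;\mu)-\varphi(t;\rho)|\le
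20\,e^{\sigma|t|\sqrt n}\sqrt{n\,\Delta(\mu^{n\boxplus},\rho^{n\boxplus})}.
\end{equation}
\end{theorem}

We keep the outer frame of the proof in \cite{ChG}: subordination, a Fourier
transform along a horizontal line at height of order $\sqrt n$, and weak
compactness. Such a line was used earlier by Arizmendi, Tarrago and Vargas
\cite{ATV} to reduce free deconvolution to classical deconvolution of a Cauchy
law. The view of subordination as a fixed point property is due to Belinschi
and Bercovici \cite{BB07}.

Most of the work in \cite{ChG} lies inside this frame. There the subordination
functions of $\mu$ and $\rho_n$ are compared, the tails of $\rho_n$ are
estimated, both measures are truncated, the comparison is repeated for the
truncations, and the remainders are integrated along the line. We replace these
steps by one application of Harnack's inequality in a disc centred at a fixed
point (Lemma~\ref{l2}). It gives only a one-sided bound between the Poisson
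integrals of $\mu$ and $\rho$. This is enough, because both are probability
densities, and so no information about the tails of $\rho$ is needed.

The same lemma yields a bound of power type.

\begin{theorem}\label{th5}
Let $k\ge2$ and $\mu,\rho\in\M_{2k}$. If $m_j(\mu)=m_j(\rho)$ for $j<2k$ and
$m_{2k}(\mu)\ne m_{2k}(\rho)$, then there is $c(\mu,\rho)>0$ such that
$$
\Delta(\mu^{n\boxplus},\rho^{n\boxplus})\ge c(\mu,\rho)\,n^{-k},\qquad n\in\N.
$$
\end{theorem}

This improves the lower bound in Theorem~2.10 of \cite{ChG}, whose exponent is
$k+2+3/(k-1)$. The upper bounds which \cite{ChG} gives for particular measures
(Theorems~2.9 and 2.10 there) are separate results, and we do not reprove them.

\section{Auxiliary results}

Let $\C^+$ and $\C^-$ be the open upper and lower half-planes. For $\nu\in\M$
and $z\in\C^+$ put
$$
G_\nu(z):=\int_\R\frac{\nu(du)}{z-u}\in\C^-,\qquad
F_\nu(z):=\frac1{G_\nu(z)}\in\C^+,\qquad
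p_\nu(z):=-\frac1\pi\Im G_\nu(z).
$$
For $y>0$ the function $x\mapsto p_\nu(x+iy)$ is the density of $X+yC$, where
$X$ has law $\nu$ and $C$ is an independent standard Cauchy variable. Hence
\begin{equation}\label{3.1}
\int_\R e^{itx}p_\nu(x+iy)\,dx=e^{-y|t|}\varphi(t;\nu).
\end{equation}
For $\nu,\nu'\in\M$ and $z\in\C^+$, integration by parts gives
\begin{equation}\label{3.2}
|G_\nu(z)-G_{\nu'}(z)|\le\Delta(\nu,\nu')\int_\R\frac{du}{|z-u|^2}
=\frac{\pi\Delta(\nu,\nu')}{\Im z}.
\end{equation}
If $\mu\in\M_2$, then $F_\mu(w)=w-m_1(\mu)+\int_\R(u-w)^{-1}\tau(du)$ with a
positive measure $\tau$ of mass $\sigma^2$ (Maassen \cite[Proposition~2.2]{Ma}).
In particular
\begin{equation}\label{3.3}
\Im F_\mu(w)\le\Im w+\frac{\sigma^2}{\Im w},\qquad w\in\C^+.
\end{equation}

We use the analytic description of free convolution given by Bercovici and
Voiculescu \cite{BeVo}. Every $\nu\in\M$ has a Voiculescu transform $\phi_\nu$.
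It is analytic in the cone
$\Gamma_R:=\{\zeta:\Im\zeta>\max(R,|\Re\zeta|)\}$ for large $R$, and
$\phi_\nu(\zeta)=o(|\zeta|)$ as $\zeta\to\infty$ in this cone. For each
$n\in\N$ and all sufficiently large $R$,
\begin{equation}\label{3.4}
F_\nu(\zeta+\phi_\nu(\zeta))=\zeta,\qquad
\phi_{\nu^{n\boxplus}}(\zeta)=n\phi_\nu(\zeta),\qquad\zeta\in\Gamma_R.
\end{equation}
The following two forms of the subordination relation are well known, see
\cite{BB04}. We include their derivation from \eqref{3.4}.

\begin{lemma}\label{l1}
Let $n\in\N$.

\textup{(a)} If $\rho\in\M$ and $z\in\C^+$, then
$$
G_{\rho^{n\boxplus}}(z)
=G_\rho\Big(\frac zn+\frac{n-1}n\,F_{\rho^{n\boxplus}}(z)\Big).
$$

\textup{(b)} If $\mu\in\M_2$, $y:=\Im w>\sigma\sqrt{n-1}$ and
$z:=nw-(n-1)F_\mu(w)$, then
$$
\Im z\ge y-\frac{(n-1)\sigma^2}y>0\qquad\text{and}\qquad
G_{\mu^{n\boxplus}}(z)=G_\mu(w).
$$
\end{lemma}

\begin{proof}
The bound on $\Im z$ follows from \eqref{3.3}. Thus both sides of each identity
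are analytic in the stated half-plane. For $\nu\in\M$ and $\zeta\in\Gamma_R$,
by \eqref{3.4}, the points $w=\zeta+\phi_\nu(\zeta)$ and
$z=\zeta+n\phi_\nu(\zeta)$ satisfy
$$
F_\nu(w)=\zeta=F_{\nu^{n\boxplus}}(z),\qquad nw=z+(n-1)\zeta.
$$
As $\zeta$ varies, $z$ and $w$ fill open sets containing points of arbitrarily
large imaginary part. Taking $\nu=\rho$ and $\nu=\mu$, we obtain (a) and (b)
from the identity theorem.
\end{proof}

The last fact is not needed for Theorems~\ref{th3} and \ref{th4}.

\begin{proposition}\label{p1}
If $\rho^{n\boxplus}\in\D$, then $\rho\in\D$. Moreover, $\D$ is weakly closed
in $\M$.
\end{proposition}

\begin{proof}
By \cite[Theorem~5.10]{BeVo}, $\nu\in\D$ if and only if $\phi_\nu$ extends to
an analytic map $\C^+\to\C^-\cup\R$. This property survives division by $n$.
By \cite[Proposition~5.7]{BeVo}, weak convergence $\nu_j\to\nu$ implies
$\phi_{\nu_j}\to\phi_\nu$ on a common truncated cone, so the property passes to
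the limit by Montel's theorem.
\end{proof}

\section{Exponential lower bounds}

\begin{lemma}\label{l2}
Let $\mu\in\M_2$, $\rho\in\M$, $n\in\N$ and $y:=\Im w>\sigma\sqrt{n-1}$. Then
$$
p_\mu(w)-p_\rho(w)\le
\frac{3\Delta(\mu^{n\boxplus},\rho^{n\boxplus})}{y-(n-1)\sigma^2/y}.
$$
\end{lemma}

\begin{proof}
Let $z:=nw-(n-1)F_\mu(w)$. By Lemma~\ref{l1}(b), $z\in\C^+$, and we may put
$$
a:=G_{\mu^{n\boxplus}}(z)=G_\mu(w),\qquad b:=G_{\rho^{n\boxplus}}(z),\qquad
\delta:=|a-b|,\qquad r:=-\Im b.
$$
Consider the analytic map
$$
f:\C^-\to\C^-,\qquad f(\zeta):=G_\rho\Big(\frac zn+\frac{n-1}{n\zeta}\Big).
$$
We have $f(a)=G_\rho(w)$ by the choice of $z$, and $f(b)=b$ by
Lemma~\ref{l1}(a). So $-\Im f$ is a positive harmonic function in the disc
$|\zeta-b|<r$, and its value at the centre is $r$. If $\delta<r$, Harnack's
inequality gives
$$
-\Im f(a)\ge\frac{r-\delta}{r+\delta}\,r\ge r-2\delta.
$$
If $\delta\ge r$, then $-\Im f(a)>0>r-2\delta$. Since $r\ge-\Im a-\delta$,
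we get in both cases
$$
\pi p_\rho(w)=-\Im f(a)\ge-\Im a-3\delta=\pi p_\mu(w)-3\delta.
$$
Finally, $\delta\le\pi\Delta(\mu^{n\boxplus},\rho^{n\boxplus})/\Im z$ by
\eqref{3.2}, and $\Im z\ge y-(n-1)\sigma^2/y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Take any $s>\sigma$ and
$\varepsilon>\Delta(\mu^{n\boxplus},\rho^{n\boxplus})$. Put $y:=s\sqrt n$,
$p(x):=p_\mu(x+iy)$ and $q(x):=p_\rho(x+iy)$. Since
$y-(n-1)\sigma^2/y\ge s/\sqrt n$, Lemma~\ref{l2} shows that
$$
p(x)-q(x)\le3\varepsilon\sqrt n/s,\qquad x\in\R.
$$
Recall that $p$ is the density of $X+yC$, where $X$ has law $\mu$. With
$m:=m_1(\mu)$ we therefore have, for $N>0$,
\begin{align*}
\int_{|x-m|>N}p(x)\,dx
&\le\mathbb P(|X-m|>N/2)+\mathbb P(y|C|>N/2)\\
&\le\frac{2s}N+\frac{4y}{\pi N}\le\frac{4s\sqrt n}N.
\end{align*}
Use the first bound for $|x-m|\le N$, and use $(p-q)_+\le p$ elsewhere. As $p$
and $q$ are probability densities, the choice $N=s/\sqrt\varepsilon$ gives
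$$
\int_\R|p-q|\,dx=2\int_\R(p-q)_+\,dx
\le2\Big(\frac{6N\varepsilon\sqrt n}s+\frac{4s\sqrt n}N\Big)
=20\sqrt{n\varepsilon}.
$$
By \eqref{3.1}, the left-hand side is at least
$e^{-s|t|\sqrt n}|\varphi(t;\mu)-\varphi(t;\rho)|$. Letting $s\downarrow\sigma$
and $\varepsilon\downarrow\Delta(\mu^{n\boxplus},\rho^{n\boxplus})$ proves
\eqref{2.2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $n$ run through a subsequence which realizes the lower limit in
\eqref{2.1}. By \eqref{2.2}, $\varphi(t;\rho_n)\to\varphi(t;\mu)$ whenever
$2\sigma|t|<\beta$. As in L\'evy's continuity theorem, this makes the
subsequence tight. Indeed, for small $v>0$,
$$
\rho_n(\{|x|>2/v\})\le\frac1v\int_{-v}^v(1-\varphi(t;\rho_n))\,dt
\longrightarrow\frac1v\int_{-v}^v(1-\varphi(t;\mu))\,dt,
$$
and the last expression tends to $0$ with $v$. So a further subsequence
converges weakly to some $\rho\in\M$. Then $\varphi(t;\rho)=\varphi(t;\mu)$ for
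$2\sigma|t|<\beta$, and by continuity for $2\sigma|t|\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Proposition~\ref{p1} there are $\rho_n\in\D$ with
$$
\Delta(\mu^{n\boxplus},\D)\le\Delta(\mu^{n\boxplus},\rho_n^{n\boxplus})
\le\Delta(\mu^{n\boxplus},\D)+e^{-n}.
$$
They satisfy \eqref{2.1}. The limit $\rho$ given by Theorem~\ref{th3} belongs
to $\D$, because $\D$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
There is $j\in\N$ such that
$\max_{|t|\le j}|\varphi(t;\mu)-\varphi(t;\rho)|\ge1/j$ for all $\rho\in\D$.
Otherwise $\mu$ would be a weak limit of measures from $\D$, and hence would
belong to $\D$. Every element of $\D$ has the form $\rho^{n\boxplus}$ with
$\rho\in\D$, so \eqref{2.2} yields
$$
\Delta(\mu^{n\boxplus},\D)\ge\frac{e^{-2\sigma j\sqrt n}}{400j^2n}
\ge e^{-c(\mu)\sqrt n},\qquad n\in\N,
$$
with $c(\mu)=2\sigma j+1+\log(400j^2)$.
\end{proof}

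\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that the assertion fails. Since $\Delta\le1$, Theorem~\ref{th2} then
provides $\rho\in\D$ whose characteristic function equals that of $\mu$ near
$0$. This function is infinitely differentiable there, so $\rho$ has moments of
all orders, and they are those of $\mu$. Thus $\mu=\rho\in\D$, a contradiction.
\end{proof}

\section{Lower bounds of power type}

\begin{proof}[Proof of Theorem~\ref{th5}]
The measures $\mu$ and $\rho$ have the same variance $\sigma^2$, so
Lemma~\ref{l2} applies to them in either order. It gives
\begin{equation}\label{5.1}
|p_\mu(iy)-p_\rho(iy)|\le\frac{4\Delta(\mu^{n\boxplus},\rho^{n\boxplus})}y,
\qquad y>2\sigma\sqrt n.
\end{equation}
Integrate the identity
$$
\frac y{y^2+u^2}=\sum_{j=0}^{k-1}\frac{(-1)^ju^{2j}}{y^{2j+1}}
+\frac{(-1)^ku^{2k}}{y^{2k-1}(y^2+u^2)}
$$
against $\mu-\rho$. The sum contributes nothing, and by dominated convergence
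$$
\lim_{y\to\infty}\pi y^{2k+1}|p_\mu(iy)-p_\rho(iy)|
=|m_{2k}(\mu)-m_{2k}(\rho)|=:\kappa>0.
$$
Choose $A>2\sigma$ such that the expression under the limit is at least
$\kappa/2$ for $y\ge A$. Then \eqref{5.1} with $y=A\sqrt n$ shows that
$\Delta(\mu^{n\boxplus},\rho^{n\boxplus})\ge\kappa/(8\pi A^{2k}n^k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArZa}
T. V. Arak and A. Yu. Zaitsev,
\emph{Uniform limit theorems for sums of independent random variables},
Proc. Steklov Inst. Math. \textbf{174} (1988).

\bibitem{ATV}
O. Arizmendi, P. Tarrago and C. Vargas,
\emph{Subordination methods for free deconvolution},
arXiv:1711.08871.

\bibitem{BB04}
S. T. Belinschi and H. Bercovici,
\emph{Atoms and regularity for measures in a partially defined free convolution
semigroup}, Math. Z. \textbf{248} (2004), 665--674.

\bibitem{BB07}
S. T. Belinschi and H. Bercovici,
\emph{A new approach to subordination results in free probability},
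J. Anal. Math. \textbf{101} (2007), 357--365.

\bibitem{BeP}
H. Bercovici and V. Pata,
\emph{Stable laws and domains of attraction in free probability theory}
(with an appendix by P. Biane), Ann. of Math. \textbf{149} (1999), 1023--1060.

\bibitem{BeVo}
H. Bercovici and D. Voiculescu,
\emph{Free convolution of measures with unbounded support},
Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

\bibitem{ChG13}
G. P. Chistyakov and F. G\"otze,
\emph{Free infinitely divisible approximations of $n$-fold free convolutions},
in: Prokhorov and Contemporary Probability Theory, Springer, 2013.

\bibitem{ChG}
G. P. Chistyakov and F. G\"otze,
\emph{Approximation of free convolutions by free infinitely divisible laws},
Theory Probab. Appl. \textbf{66} (2022), 640--667; arXiv:2010.06516.

\bibitem{Ma}
H. Maassen,
\emph{Addition of freely independent random variables},
J. Funct. Anal. \textbf{106} (1992), 409--438.

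\bibitem{Vo}
D. Voiculescu,
\emph{Addition of certain non-commuting random variables},
J. Funct. Anal. \textbf{66} (1986), 323--346.

\end{thebibliography}

\end{document}
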